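\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remas}[theo]{Remarks}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\CH{{\rm CH}}
\def\CHet{{\rm CH}^2_{\mbox{\scriptsize\rm\'et}}}
\def\Hnr{H^3_{\rm nr}}
\def\br{{\rm Br}\,}
\def\cl{{\rm cl}}
\def\Tr{{\rm Tr}\,}

\title{Local-global principles for \'etale zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Assuming that abelian varieties over global fields have finite Tate--Shafarevich groups, we show that local zero-cycles with no Manin obstruction can be approximated by an \'etale motivic class on a surface which is algebraic over every completion. This applies to a class of smooth projective varieties over number fields that contains all those with $H^2(X,\mathcal O_X)=0$, and so all hypersurfaces of dimension at least three, whatever their degree. For these varieties, the conjectures of Colliot-Th\'el\`ene, Sansuc, Kato and Saito on the existence and approximation of zero-cycles are thereby reduced to a Hasse principle for the third unramified cohomology group of surfaces. We do not prove that Hasse principle.
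\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the Manin obstruction for zero-cycles on a smooth, projective, geometrically integral variety $X$ over a number field $k$. Harari and Szamuely \cite{HS} established a Hasse principle and a Cassels--Tate exact sequence in the setting of 1-motives. We study what is left once the 1-motive of $X$ has been accounted for, namely the part of the problem governed by $H^2$.

Let us recall the question. A family $(z_v)$ of zero-cycles on the varieties $X_v:=X\times_kk_v$ pairs with $\alpha\in\br X$ by the formula $\sum_v{\rm inv}_v\,\alpha(z_v)$, and global zero-cycles pair trivially. Suppose that the $z_v$ have the same degree $d$ and that $(z_v)$ is orthogonal to $\br X$. Colliot-Th\'el\`ene, Sansuc, Kato and Saito (\cite{CTS}, \cite{KS}, \cite{CT}) conjecture that for each $N>0$ and each finite set $\Sigma_0$ of places, there is a zero-cycle $z$ of degree $d$ on $X$ with
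\begin{equation}\label{conj}
z=z_v\quad\hbox{in }\CH_0(X_v)/N\qquad(v\in\Sigma_0).
\end{equation}
For curves this follows from the finiteness of the Tate--Shafarevich group \cite{Sa}. It is known for many fibrations and homogeneous spaces (\cite{HW1}, \cite{HW2}). Colliot-Th\'el\`ene, Scavia and Skorobogatov \cite{CTSS} recently obtained a conditional result in degree one for certain surfaces dominated by products of hyperelliptic curves. These results rest on special geometric structure, and none applies to a general hypersurface of large degree.

Fix a prime $\ell$. \emph{From now on, Chow groups and \'etale motivic cohomology groups are tensored with $\Z_{(\ell)}$}, except in statement (\ref{conj}). For a smooth projective surface $S$ over a field of characteristic 0, put
$$\CHet(S):={\bf H}^4_{\mbox{\scriptsize\rm\'et}}(S,\Z(2)),\qquad \Hnr(S):=\Hnr(S,\Q_\ell/\Z_\ell(2)).$$
By work of Lichtenbaum and Kahn (see \cite{Ka}, Proposition 2.9) there is an exact sequence
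\begin{equation}\label{LK}
0\to\CH_0(S)\to\CHet(S)\to\Hnr(S)\to0.
\end{equation}
We call the elements of the middle group \emph{\'etale zero-cycles}, and those of the left one \emph{algebraic}. Over $k$ we put
$$\Sha^3_{\rm nr}(S):=\ker\Big(\Hnr(S)\to\prod_v\Hnr(S_v)\Big).$$
Finally, let $V(X):=H^2(\overline X,\Q_\ell(1))$. As in \cite{HS}, the notation $\Sha^1_\omega(V)$ stands for the group of classes in $H^1(k,V)$ that vanish at all but finitely many places.

\begin{theo}\label{main}
Assume that abelian varieties over global fields have finite Tate--Shafarevich groups. Let $X$ be as above, with $\dim X\geq2$ and $\Sha^1_\omega(V(X))=0$. Let $(z_v)$ be a family of local zero-cycles of degree $d$ orthogonal to $(\br X)\{\ell\}$, let $\Sigma_0$ be a finite set of places, and let $n\geq1$.

Then there exist a smooth projective surface $S\subset X$ and an \'etale zero-cycle $\xi$ of degree $d$ on $S$ such that
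\begin{enumerate}
\item $\xi_v$ is algebraic for every place $v$ of $k$;
\item $\xi_v$ and $z_v$ have the same image in $\CH_0(X_v)/\ell^n$ for $v\in\Sigma_0$.
\end{enumerate}
The surface $S$ is a complete intersection of ample divisors in $X$.
\end{theo}

The condition $\Sha^1_\omega(V(X))=0$ holds for every $\ell$ when $H^2(X,\mathcal O_X)=0$. It also holds for K3 surfaces of odd geometric Picard rank, and for torsors under abelian varieties whose Galois images are open in the group of symplectic similitudes (Remarks \ref{examples}). The first case covers rationally connected varieties, Enriques surfaces, and smooth complete intersections of dimension at least 3 in projective space.

The image of $\xi$ in $\Hnr(S)$ lies in $\Sha^3_{\rm nr}(S)$, and it is the only obstruction to $\xi$ being the zero-cycle sought in (\ref{conj}). This gives the following.

\begin{cor}\label{cor}
Keep the finiteness assumption, and suppose $\Sha^1_\omega(V(X))=0$ for all $\ell$. If $\Sha^3_{\rm nr}(S)=0$ for all $\ell$ and all smooth complete intersection surfaces $S\subset X$, then conjecture (\ref{conj}) holds for $X$.

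In particular, under the finiteness assumption, the vanishing of $\Sha^3_{\rm nr}$ for geometrically simply connected surfaces implies the Hasse principle for zero-cycles of degree one on all smooth complete intersections of dimension at least 3 in projective space.
\end{cor}

We stress that this is a reduction of the conjecture and falls short of proving it: we have not established the vanishing of $\Sha^3_{\rm nr}(S)$. What is gained is that the remaining statement involves neither the Brauer group nor any approximation, and only concerns function fields in two variables.

The closest earlier results are the following. Saito \cite{Sa} deduced from Poitou--Tate duality that a family orthogonal to the Brauer group comes from a global class in \'etale cohomology with finite coefficients, and this is our starting point. The point of Theorem \ref{main} is to replace that class by a motivic one, and to make it algebraic at all places at once. Over global function fields, the relation between the conjecture and $\Hnr$ was studied by Colliot-Th\'el\`ene and Kahn \cite{CTK}; see also Schoen \cite{Sch} for the role of the Tate conjecture, and Tian and Xu \cite{TX} for recent unconditional results on rationally connected varieties. For rational surfaces, the link between zero-cycles and $K_2$ goes back to Bloch and to \cite{CTS}.

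Two things have to be added to Saito's argument. In Section \ref{local} we show that a local zero-cycle in the Albanese kernel is divisible up to torsion, including at the places above $\ell$. In Section \ref{surf} we move the resulting local errors to auxiliary places of good reduction, where the Tate conjecture makes them harmless. The use of such places is in the spirit of Flach \cite{Fl}. Section \ref{higher} treats higher dimensions. Finiteness of Tate--Shafarevich groups enters only for the Albanese variety of $X$, and through the Tate conjecture for the reductions of $S$. Thus for K3 surfaces of odd geometric Picard rank Theorem \ref{main} is unconditional, by \cite{MP}.

\section{Preliminaries on cycle classes}

Cohomology with $\ell$-adic coefficients is continuous \'etale cohomology, and $A_0\subset\CH_0$ is the subgroup of classes of degree zero. The isomorphisms $\Z(2)\otimes^{\bf L}\Z/\ell^n\cong\mu_{\ell^n}^{\otimes2}$ give a map
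$$\cl:\CHet(S)\to H^4(S,\Z_\ell(2))$$
extending the cycle map (see \cite{Ka}). They also give, for $m$ a power of $\ell$, exact sequences
\begin{equation}\label{bock}
H^3(S,\mu_m^{\otimes2})\to\CHet(S)\stackrel m\to\CHet(S)\to H^4(S,\mu_m^{\otimes2}),
\end{equation}
compatible via $\cl$ with the analogous sequences for $\Z_\ell(2)$. Passing to the limit in the first map, we obtain
$$\partial:H^3(S,\Q_\ell(2))\to H^3(S,\Q_\ell/\Z_\ell(2))\to\CHet(S).$$

\begin{lem}\label{div}
Over a local field of characteristic 0, the image of $\partial$ is the group of torsion elements in the kernel of $\cl$.
\end{lem}

\begin{proof}
By (\ref{bock}), the torsion elements are those coming from $H^3(S,\Q_\ell/\Z_\ell(2))$. The kernel of the boundary map from this group to $H^4(S,\Z_\ell(2))$ is the image of $H^3(S,\Q_\ell(2))$.
\end{proof}

In the next two lemmas, $Y$ is a smooth, projective, geometrically integral variety of dimension $r$ over a completion $k_v$. The $\Z_\ell$-module $H^{2r}(Y,\Z_\ell(r))$ is finitely generated.

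\begin{lem}\label{module}
The image $I(Y)$ of $A_0(Y)$ in $H^{2r}(Y,\Z_\ell(r))$ is a $\Z_\ell$-submodule.
\end{lem}

\begin{proof}
Every zero-cycle is supported on a smooth geometrically connected curve $D\subset Y$, by \cite{AK}. The group ${\rm Pic}^0(D)$ has finite index in the group of $k_v$-points of the Jacobian, so it is a compact commutative real or $p$-adic Lie group. Such a group surjects onto its $\ell$-adic completion.
\end{proof}

\begin{lem}\label{frob}
Suppose that $v$ is finite and prime to $\ell$, and that $Y$ has a smooth projective model $\mathcal Y$ over $\mathcal O_v$, with special fibre $Y_0$. Let $\mathcal U\subset\mathcal Y$ be a subscheme smooth over $\mathcal O_v$, whose special fibre $U_0$ is connected and has $\pi_1(U_0)\to\pi_1(Y_0)$ surjective. Then every class in $H^{2r}(\mathcal Y,\Z_\ell(r))$ of degree in $\Z_{(\ell)}$ restricts on $Y$ to the class of a zero-cycle supported on the generic fibre of $\mathcal U$.
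\end{lem}

\begin{proof}
Proper base change and Poincar\'e duality identify $H^{2r}(\mathcal Y,\Z_\ell(r))$ with the maximal abelian pro-$\ell$ quotient of $\pi_1(Y_0)$. The class of a closed point of $Y_0$ corresponds to its Frobenius element. This group is an extension of $\Z_\ell$ by a finite group. By Chebotarev's theorem it is generated over $\Z_\ell$ by the closed points of $U_0$. These therefore generate over $\Z_{(\ell)}$ the subgroup of classes with degree in $\Z_{(\ell)}$, and they lift to $\mathcal U$ by Hensel's lemma.
\end{proof}

The following consequence of a theorem of Saito and Sato is what makes the places of good reduction harmless.

\begin{lem}\label{good}
Let $v$ be finite and prime to $\ell$. Let $S/k_v$ be a geometrically integral surface with a smooth projective model $\mathcal S$, and suppose that the special fibre $S_0$ has finite $(\br S_0)\{\ell\}$. Then the image of $\partial$ consists of algebraic classes.
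\end{lem}

\begin{proof}
The image of $\partial$ is divisible, so by (\ref{LK}) it is enough to show that $\Hnr(S)$ is finite. The residue along $S_0$ maps this group to $(\br S_0)\{\ell\}$. The kernel is the group $\Hnr(\mathcal S)$ of classes unramified at all codimension 1 points of $\mathcal S$. By purity, the coniveau spectral sequence of $\mathcal S$ gives an exact sequence
$$H^3(\mathcal S,\Q_\ell/\Z_\ell(2))\to\Hnr(\mathcal S)\to\CH_1(\mathcal S)\otimes\Q_\ell/\Z_\ell\to H^4(\mathcal S,\Q_\ell/\Z_\ell(2)).$$
The main theorem of \cite{SS} says that $\CH_1(\mathcal S)/\ell^n\to H^4(\mathcal S,\mu_{\ell^n}^{\otimes2})$ is bijective for all $n$, so the last map is injective. The first group equals $H^3(S_0,\Q_\ell/\Z_\ell(2))$, which is finite by the Weil conjectures.
\end{proof}

We end this section with a criterion for the hypothesis of Theorem \ref{main}. The argument is of a kind introduced by Serre in his work on congruence subgroups of abelian varieties.

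\begin{lem}\label{omega}
Let $V$ be an irreducible $\ell$-adic representation of ${\rm Gal}(\overline k|k)$, unramified almost everywhere. Suppose that its image $\mathcal G$ has semisimple (possibly zero) Lie algebra, and that all elements of some nonempty open subset of $\mathcal G$ have the eigenvalue 1. Then $\Sha^1_\omega(V)=0$.
\end{lem}

\begin{proof}
Suppose $\eta\in\Sha^1_\omega(V)$ is nonzero. It defines an action of the Galois group on $V$ by affine maps $x\mapsto gx+u$, unramified almost everywhere. We have $H^1(\mathcal G,V)=0$ by Lazard's comparison theorem and Whitehead's lemma. So the image of the affine action contains a nonzero translation, and by irreducibility it contains a lattice of translations.

Shrink the given open set so that $g-1$ has constant rank on it. Above it, the condition $u\notin(g-1)V$ is open. It is satisfied by some elements, since for fixed $g$ the vector $u$ runs through a coset of a lattice. By Chebotarev's theorem, infinitely many Frobenius elements thus act without fixed point. At the corresponding places $\eta_v\neq0$, a contradiction.
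\end{proof}

\begin{remas}\label{examples}\rm
In each of the following cases, $V(X)$ is a direct sum of representations to which the lemma applies.
\begin{enumerate}
\item If $H^2(X,\mathcal O_X)=0$, then $V(X)$ is spanned by divisor classes. So $\mathcal G$ is finite, and the identity forms an open subset.
\item Let $X$ be a K3 surface of odd geometric Picard rank. By \cite{Za} and the Mumford--Tate conjecture, which is known here \cite{An}, the transcendental part of $V(X)\otimes\overline\Q_\ell$ is the sum of the standard representations of a product of Lie algebras $\mathfrak{so}(2s+1)$, with $s\geq1$. Each of these has the weight zero.
\item Let $X$ be a torsor under an abelian variety of dimension $g\geq2$ whose $\ell$-adic Galois image is open in ${\rm GSp}_{2g}$. Then the Lie algebra acting on $V(X)$ is $\mathfrak{sp}(2g)$, and both irreducible summands of the exterior square of its standard representation have the weight zero.
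\end{enumerate}
\end{remas}

\section{Zero-cycles over local fields}\label{local}

\begin{prop}\label{loc}
Let $S$ be a smooth, projective, geometrically integral surface over a local field $K$ of characteristic 0, with Albanese variety $A$. Let $u\in A_0(S)$ have trivial image in $H^1(K,V_\ell A)$. Then for every $N$ the class $u$ is the sum of a torsion class and an element of $\ell^NA_0(S)$.
\end{prop}

\begin{proof}
The $\ell$-adic completion of a torsion-free abelian group is the completion of a free $\Z_\ell$-module. So it suffices to show that every homomorphism $\lambda:A_0(S)\to\Z_\ell$ kills $u$. Choose a smooth very ample curve $D_0\subset S$ containing the support of $u$. If $K$ is not an $\ell$-adic field, then ${\rm Pic}^0(D_0)$ has no nonzero homomorphism to $\Z_\ell$, and we are done.

Assume now that $K$ is $\ell$-adic, and write ${\rm Tr}$ for the trace from $K$ to $\Q_\ell$. The hypothesis means that the image of $u$ in $A(K)$ is torsion. We may extend $K$, composing $\lambda$ with the pushforward, and so assume given a point $x\in D_0(K)$.

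Let $D\subset S$ be a smooth connected curve through $x$, with Jacobian $J_D$. The restriction of $\lambda$ to $J_D(K)$ is automatically continuous. Hence there is a unique $\omega_D\in H^0(D,\Omega^1_D)$ with
$$\lambda(y)=\Tr\langle\omega_D,\log y\rangle\qquad(y\in J_D(K)).$$
We shall show that $\omega_{D_0}$ is the restriction of a regular 1-form on $S$. Such a form comes from $A$, so this will give $\lambda(u)=0$. We use repeatedly that a convergent power series $b(t)$ over $K$ with $b(0)=0$ is determined by the function $t\mapsto\Tr b(t)$ near $0$.

\smallskip\noindent\emph{Step 1: uniform expansions along lines.}
Choose a finite map $S\to{\bf P}^2$, \'etale at $x$, such that $D_0$ is the inverse image of a line. Take affine coordinates centred at the image of $x$, and let $e_0\in K^2$ be a direction vector of that line. Let $\sigma$ be the analytic inverse of the map near $0\in K^2$, with $\sigma(0)=x$, and put
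$$f(a):=\lambda([\sigma(a)]-[x]).$$

For $(a,e)$ near $(0,e_0)$, the inverse image $D_{a,e}$ of the line $a+Ke$ is smooth. The class $[\sigma(a+te)]-[\sigma(a)]$ is an analytic section of the relative Jacobian which vanishes for $t=0$. In a local basis of the relative Lie algebra, its logarithm is given by convergent power series in $(a,e-e_0,t)$. The relative exponential converges on a ball independent of $(a,e)$, and $\lambda$ takes values in $\Z_\ell$. So the coordinates of $\omega_{D_{a,e}}$ in the dual basis are bounded. It follows that
\begin{equation}\label{line}
f(a+te)-f(a)=\Tr\sum_{j\geq1}b_j(a,e)t^j,\qquad |b_j(a,e)|\leq C^j,
\end{equation}
for a constant $C$ and all $(a,e,t)$ in a neighbourhood of $(0,e_0,0)$. At this stage nothing is known about the continuity of the $b_j$.

\smallskip\noindent\emph{Step 2: a Taylor series at $x$.}
Choose a $\Q_\ell$-basis $(w_i)$ of $K^2$ consisting of vectors so close to $e_0$ that (\ref{line}) applies to them. Put $B:=e_0+\sum_i\ell^M\Z_\ell w_i$ with $M$ large, and $F_j(e):=b_j(0,e)$ for $e\in B$. We claim that $F_j$ is the restriction of a homogeneous polynomial of degree $j$ over $K$.

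Assume this for the indices smaller than $j$. By (\ref{line}),
$$\Tr F_j(e)=\lim_{s\to0,\ s\in\Q_\ell}s^{-j}\Big(f(se)-\sum_{h<j}s^h\,\Tr F_h(e)\Big).$$
Now apply (\ref{line}) at the point $se$ in the direction $w_i$. It shows that the function $\tau\mapsto f(se+s\tau w_i)$ on $\ell^M\Z_\ell$ differs from a polynomial of degree at most $j$ by $O(|s|^{j+1})$. Thus $\tau\mapsto\Tr F_j(e+\tau w_i)$ is a pointwise limit of polynomials of degree at most $j$, and so is itself such a polynomial. By interpolation, $\Tr F_j$ is a polynomial in the $\Q_\ell$-coordinates on $B$.

We have $F_j(te)=t^jF_j(e)$ for $t\in K$ near 1, and these $t^j$ span $K$ over $\Q_\ell$. Hence $F_j$ is also polynomial over $\Q_\ell$. Write it as a polynomial in the conjugates of the two coordinates of $e$ under the embeddings of $K$ in $\overline\Q_\ell$. The conjugates of $t$ are algebraically independent as functions of $t$ near 1. So the same identity forces every monomial to be of degree $j$ and to involve only the given embedding. This proves the claim.

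Put $F:=\sum_jF_j$, an element of the completed local ring of $S$ at $x$. Let $D$ be a smooth connected curve through $x$ having a tangent vector at $x$ in $B$. Near $x$ it has a parametrisation $t\mapsto\sigma(te(t))$ with $e(t)$ analytic and $B$-valued. By (\ref{line}) with $a=0$,
$$\Tr\int_0^t\omega_D=f(te(t))=\Tr\sum_{j\leq h}F_j(te(t))+O(|t|^{h+1})$$
for every $h$. Comparing Taylor expansions gives
\begin{equation}\label{formal}
\omega_D=dF|_D\quad\hbox{as formal 1-forms at }x.
\end{equation}

\smallskip\noindent\emph{Step 3: algebraicity.}
Consider a pencil $(D_s)$ of very ample curves, with smooth general member, which meet transversally at $x$. By (\ref{formal}), for infinitely many $s$ the formal form $dF|_{D_s}$ is the expansion of a regular form on $D_s$.

Over a dense open subset of the $s$-line, the regular forms embed as a subbundle in the bundle of $h$-jets of forms at $x$, for all large $h$. The $h$-jet of $dF|_{D_s}$ is an algebraic section of the latter bundle, and it lies in the subbundle for infinitely many $s$. Therefore the restriction of $dF$ to the generic member of the pencil is also the expansion of a regular form.

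In other words, the image of $dF$ modulo $ds$ is a rational relative differential. Here we regard $dF$ as a 1-form with coefficients in the completion of $K(S)$ for the order of vanishing at $x$. Apply this to two pencils whose parameters satisfy $ds\wedge ds'\neq0$. We find that $dF$ is a rational 1-form on $S$.

If it had a pole along a curve, so would its restriction to a general member of a sufficiently ample linear system of curves through $x$. This contradicts (\ref{formal}), since the members with a tangent vector in $B$ are Zariski dense. So $dF$ is regular, and by (\ref{formal}) it restricts to $\omega_{D_0}$.
\end{proof}

\section{Proof of Theorem \ref{main} for surfaces}\label{surf}

For surfaces we prove the following more precise statement. Its hypothesis on Brauer groups follows from the finiteness of Tate--Shafarevich groups of Jacobians over global function fields, by the theorem of Artin and Grothendieck applied to a Lefschetz pencil.

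\begin{theo}\label{surfthm}
Let $S$ be a smooth, projective, geometrically integral surface over $k$, with Albanese variety $A$, and put $V:=V(S)$. Assume that $\Sha^1_\omega(V)=0$, that $\Sha(A)\{\ell\}$ is finite, and that $(\br S_{\F_v})\{\ell\}$ is finite for almost all $v$. Then the conclusion of Theorem \ref{main} holds for $X=S$.
\end{theo}

\begin{proof}
Enlarge $\Sigma_0$ so that it contains the places above $\ell$ and $\infty$, and so that outside $\Sigma_0$ the surface has a smooth projective model whose fibres satisfy the hypothesis of Lemma \ref{good}. For a finite set $\Sigma\supset\Sigma_0$, let $G_\Sigma$ be the Galois group of the maximal extension of $k$ unramified outside $\Sigma$.

For $v\notin\Sigma_0$ we have $H^0(\F_v,V(-1))=0$ by weights, so every class in $H^1(k_v,V)$ is unramified. The finite-dimensional space $H^1(G_\Sigma,V)$ is therefore independent of $\Sigma$. Since $\Sha^1_\omega(V)=0$, we may choose $\Sigma$ so that
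\begin{equation}\label{inj}
H^1(G_\Sigma,V)\to\bigoplus_{v\in\Sigma\setminus\Sigma_0}H^1(k_v,V)\quad\hbox{is injective.}
\end{equation}
As $V$ is self-dual, Poitou--Tate duality then shows that
\begin{equation}\label{inj2}
H^2(G_\Sigma,V(1))\to\bigoplus_{v\in\Sigma}H^2(k_v,V(1))\quad\hbox{is injective.}
\end{equation}

Let $\mathcal S$ be the model of $S$ over the ring of $\Sigma$-integers. Combining Poitou--Tate and Poincar\'e duality as in \cite{Sa} gives, for $m$ a power of $\ell$, exact sequences of finite groups
\begin{equation}\label{PT}
H^i(\mathcal S,\mu_m^{\otimes2})\to\bigoplus_{v\in\Sigma}H^i(S_v,\mu_m^{\otimes2})\to{\rm Hom}(H^{6-i}(\mathcal S,\mu_m),\Q/\Z).
\end{equation}
Here Tate's modified groups are used at the archimedean places. The sequences remain exact in the inverse limit over $m$.

\smallskip\noindent\emph{Step 1: an $\ell$-adic class.}
The Brauer class of an element of $H^2(\mathcal S,\mu_m)$ pairs trivially with $z_v$ for $v\notin\Sigma$. Hence (\ref{PT}) with $i=4$ gives $\widehat\xi\in H^4(\mathcal S,\Z_\ell(2))$ such that
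\begin{equation}\label{match}
\widehat\xi_v=\cl(z_v)\qquad(v\in\Sigma).
\end{equation}
Looking at a finite place, we see that $\widehat\xi$ has degree $d$. At an archimedean place, the kernel of the map to the modified group is generated by the class of a complex point. As the degrees agree, (\ref{match}) holds in the unmodified group too.

\smallskip\noindent\emph{Step 2: a multiple of $\widehat\xi$ is algebraic.}
The Hochschild--Serre filtration of $H^4(\mathcal S,\Q_\ell(2))$ has graded pieces
$$\Q_\ell,\qquad H^1(G_\Sigma,V_\ell A),\qquad H^2(G_\Sigma,V(1)),$$
and similarly over each finite place. Choose $c_0\in\CH_0(S)\otimes\Q$ of degree $d$. By (\ref{match}), the image of $\widehat\xi-\cl(c_0)$ in the second piece lies in the Selmer group. That group is $A(k)\otimes\Q_\ell$, because $\Sha(A)\{\ell\}$ is finite. The Albanese map has torsion cokernel, so there is $c_1\in A_0(S)\otimes\Q_\ell$ such that
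$$\epsilon:=\widehat\xi-\cl(c_0+c_1)\in H^2(G_\Sigma,V(1)).$$

Let $v\in\Sigma$ be finite. By (\ref{match}) and Lemma \ref{module}, a nonzero multiple of $\epsilon_v$ is the class of some $u\in A_0(S_v)$, and $u$ has trivial image in $H^1(k_v,V_\ell A)$. By Proposition \ref{loc} the class of $u$ in $H^4(S_v,\Z_\ell(2))$ is torsion, so $\epsilon_v=0$. Now (\ref{inj2}) gives $\epsilon=0$.

Consequently $m\widehat\xi=\cl(c')$ in $H^4(\mathcal S,\Z_\ell(2))$, for some power $m$ of $\ell$ and some $c'\in\CH_0(S)\otimes\Z_\ell$ of degree $md$. We may write $c'=c-m\ell^nw$ with $c\in\CH_0(S)$ and $w\in A_0(S)\otimes\Z_\ell$. For $v\in\Sigma$, Lemma \ref{module} provides $w_v\in A_0(S_v)$ with the same local class as $w$. Replace $\widehat\xi$ by $\widehat\xi+\ell^n\cl(w)$ and $z_v$ by $z_v+\ell^nw_v$. This preserves (\ref{match}) and does not change $z_v$ modulo $\ell^n$. We now have
$$m\widehat\xi=\cl(c),\qquad c\in\CH_0(S).$$

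\smallskip\noindent\emph{Step 3: an \'etale zero-cycle.}
The class of $c$ in $H^4(S,\mu_m^{\otimes2})$ vanishes, so by (\ref{bock}) we have $c=m\xi'$ with $\xi'\in\CHet(S)$. The difference $\cl(\xi')-\widehat\xi\in H^4(S,\Z_\ell(2))$ is killed by $m$, so it comes from $H^3(S,\mu_m^{\otimes2})$. After changing $\xi'$ by an element of $m$-torsion, we may thus assume $\cl(\xi')=\widehat\xi$.

For $v\notin\Sigma$, use Lemma \ref{frob} to replace $z_v$ by a zero-cycle of class $\widehat\xi_v$. Then $\cl(z_v)=\cl(\xi'_v)$ at every place.

Fix a place $v$, and choose $N\geq n$ such that $\ell^N$ kills the torsion of $H^4(S_v,\Z_\ell(2))$. The cycle $mz_v-c$ has trivial class, so Proposition \ref{loc} gives
$$mz_v-c=m\ell^Nu+t$$
with $u\in A_0(S_v)$ and $t$ torsion. It follows that $\cl(u)$ is torsion, whence $\cl(\ell^Nu)=0$. Put $z'_v:=z_v-\ell^Nu$. Then $z'_v-\xi'_v$ has trivial class, and $m(z'_v-\xi'_v)=t$ is torsion. By Lemma \ref{div},
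\begin{equation}\label{error}
\xi'_v=z'_v+\partial\theta_v\quad\hbox{for some }\theta_v\in H^3(S_v,\Q_\ell(2)).
\end{equation}

\smallskip\noindent\emph{Step 4: moving the errors to good places.}
We claim that
\begin{equation}\label{surj}
H^3(\mathcal S,\Q_\ell(2))\to\bigoplus_{v\in\Sigma_0,\ v\nmid\infty}H^3(S_v,\Q_\ell(2))
\end{equation}
is surjective. By (\ref{PT}) with $i=3$ and local duality, it suffices to show that a class $\eta\in H^3(\mathcal S,\Q_\ell(1))$ which vanishes at the places of $\Sigma\setminus\Sigma_0$ vanishes at all finite places.

The component of $\eta$ in $H^0(G_\Sigma,H^3(\overline S,\Q_\ell(1)))$ is zero by weights. Its component in $H^1(G_\Sigma,V)$ is then zero by (\ref{inj}). So $\eta$ comes from $H^2(G_\Sigma,H^1(\overline S,\Q_\ell(1)))$. At a finite place, the corresponding local group is dual to $H^0(k_v,V_\ell A)$, which is zero since $A(k_v)$ has finite torsion. This proves the claim.

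Choose a global class $\theta$ that maps to $(\theta_v)$ under (\ref{surj}), and put $\xi:=\xi'-\partial\theta$. By (\ref{error}), at every place $\xi_v-z'_v$ lies in the image of $\partial$. There are three cases.
\begin{itemize}
\item If $v\in\Sigma_0$ is finite, then $\xi_v=z'_v$.
\item If $v\notin\Sigma_0$, then $\xi_v$ is algebraic by Lemma \ref{good}.
\item If $v$ is archimedean, then $\Hnr(S_v)$ is killed by 2, because the function field of a complex surface has cohomological dimension 2. So the image of $\partial$ is a divisible subgroup of $\CH_0(S_v)$. Hence $\xi_v$ is algebraic and congruent to $z'_v$ modulo $\ell^n$.
\end{itemize}
For $v\in\Sigma_0$, the cycle $z'_v$ is congruent modulo $\ell^n$ to the given $z_v$. This completes the proof.
\end{proof}

\section{Varieties of higher dimension}\label{higher}

Theorem \ref{main} follows from Theorem \ref{surfthm} and the next proposition, by induction on the dimension. Note that the Brauer group of $X$ is not assumed to be finite modulo constants. For this reason we have to preserve the local cycle classes exactly, and not merely modulo $\ell^n$.

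\begin{prop}\label{section}
Let $X$, $(z_v)$, $\Sigma_0$ and $n$ be as in Theorem \ref{main}, with $r:=\dim X\geq3$. There exist a smooth very ample divisor $Y\subset X$ with $\Sha^1_\omega(V(Y))=0$, and a family $(y_v)$ of local zero-cycles of degree $d$ on $Y$ orthogonal to $(\br Y)\{\ell\}$, such that $y_v=z_v$ in $\CH_0(X_v)/\ell^n$ for $v\in\Sigma_0$.
\end{prop}

\begin{proof}
Fix a projective embedding of $X$ and a smooth hyperplane section $H$. Enlarge $\Sigma_0$ so that it contains the places above $\ell$ and $\infty$, and so that $X$ and $H$ have good reduction outside it.

Call a smooth hypersurface section $Y_v\subset X_v$ \emph{adapted} if it carries a zero-cycle $y_v$ with the same class as $z_v$ in $H^{2r}(X_v,\Z_\ell(r))$. For $v\in\Sigma_0$ we also require $y_v=z_v$ in $\CH_0(X_v)/\ell^n$. We first show that for every sufficiently large $e$, and every place $v$, the adapted sections contain a nonempty $v$-adic open subset of $|\mathcal O_X(e)|$.

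Let $v\in\Sigma_0$. Choose cycles $u_1,\dots,u_s$ of degree zero whose classes generate the $\Z_\ell$-module $I(X_v)$. For large $e$ there is a smooth section of degree $e$ containing the supports of $z_v$ and of the $u_i$, by \cite{AK}. By the implicit function theorem, every nearby section $Y_v$ carries nearby cycles $z'_v$ and $u'_i$. The class of a point in $\CH_0/\ell^n$ is locally constant (\cite{Wi}, Lemme 1.8), so these cycles are congruent to $z_v$ and $u_i$ modulo $\ell^nA_0(X_v)$.

By Lemma \ref{module} and Nakayama's lemma, $A_0(Y_v)$ then surjects onto $I(X_v)$. Write $z'_v-z_v=\ell^nw$, and choose $w'\in A_0(Y_v)$ with the same class as $w$. The cycle $y_v:=z'_v-\ell^nw'$ shows that $Y_v$ is adapted.

Now let $v\notin\Sigma_0$. Suppose that the reduction of $Y_v$ contains, with multiplicity one, a geometrically normal ample divisor of $X_{\F_v}$. The inverse image of that divisor in any connected finite \'etale cover of $X_{\F_v}$ is connected and normal, hence irreducible. So the fundamental group of any dense open subset of the divisor surjects onto $\pi_1(X_{\F_v})$, and $Y_v$ is adapted by Lemma \ref{frob}. This applies in particular when the reduction is the sum of $H_{\F_v}$ and a divisor not containing it, which gives the required open set.

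It also applies whenever the reduction of $Y_v$ is itself geometrically normal. For large $e$, a general singular section of $X$ has a single node, so the non-normal sections have codimension at least 2 in $|\mathcal O_X(e)|$. Thus a smooth $k$-rational section is adapted everywhere as soon as it satisfies nonempty open conditions at finitely many places, and its reduction avoids a fixed closed subset of codimension at least 2 at all other places.

By Ekedahl's sieve (see \cite{BBL}, \S3), such points have positive density in the projective space $|\mathcal O_X(e)|$. Thin sets have density zero (\cite{Se}, Chapter 13). So we may choose $Y$ adapted at all places and outside any given thin set.

It remains to arrange that $\Sha^1_\omega(V(Y))=0$ and that
\begin{equation}\label{restr}
H^2(X,\Q_\ell/\Z_\ell(1))\to H^2(Y,\Q_\ell/\Z_\ell(1))
\end{equation}
is surjective. Indeed, $(\br X)\{\ell\}$ then surjects onto $(\br Y)\{\ell\}$. As the pairing with these classes factors through the cycle class, $(y_v)$ is then orthogonal to $(\br Y)\{\ell\}$. For $r\geq4$ both properties follow from the weak Lefschetz theorem, so assume $r=3$.

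By Serre's $\ell$-adic form of Hilbert's irreducibility theorem (\cite{Se}, \S10.6), for $Y$ outside a thin set the Galois action on $H^2(\overline Y,\Q_\ell/\Z_\ell(1))$ has the same image as the arithmetic monodromy of the family of smooth sections. This image contains the geometric monodromy group. The latter is generated by the reflections
$$x\mapsto x+\langle x,\delta\rangle\delta$$
in the vanishing cycles $\delta$. Since $\langle\delta,\delta\rangle=-2$, each $\delta$ is primitive modulo torsion. An invariant class with coefficients in $\Q_\ell/\Z_\ell$ therefore vanishes on every $\delta$.

The vanishing cycles generate the kernel of the surjection $H_2(Y({\bf C}),\Z)\to H_2(X({\bf C}),\Z)$. Hence $H^2(\overline X,\Q_\ell/\Z_\ell(1))$ and $H^2(\overline Y,\Q_\ell/\Z_\ell(1))$ have the same Galois invariants. The cohomology groups in degrees 0 and 1 agree by weak Lefschetz. So the Hochschild--Serre spectral sequence shows that (\ref{restr}) is bijective.

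Finally, $V(Y)=V(X)\oplus V_{\rm van}$, where $V_{\rm van}$ is spanned by the vanishing cycles. By \cite{De}, Th\'eor\`eme 4.4.1, the geometric monodromy on $V_{\rm van}$ is absolutely irreducible, and its image is either finite or open in the orthogonal group. If it were finite, the intersection form on the vanishing lattice would be definite, and hence negative definite. This is impossible for large $e$, since then $h^{2,0}(Y)>h^{2,0}(X)$.

So the Galois image is open in ${\rm O}(V_{\rm van})$. It meets both components, as it contains reflections. Every orthogonal transformation of determinant $(-1)^{1+\dim V_{\rm van}}$ has the eigenvalue 1. For large $e$ we have $\dim V_{\rm van}\geq3$, so Lemma \ref{omega} gives $\Sha^1_\omega(V_{\rm van})=0$. Therefore $\Sha^1_\omega(V(Y))=0$.
\end{proof}

\noindent\emph{Proof of Corollary \ref{cor}.}
Apply Theorem \ref{main} to each prime $\ell$, with $\ell^n$ divisible by the $\ell$-part of $N$. By (\ref{LK}) and the vanishing of $\Sha^3_{\rm nr}(S)$, the class $\xi$ is algebraic. Clearing denominators, we obtain an integer $b_\ell$ prime to $\ell$ and an integral zero-cycle $z^{(\ell)}$ on $X$ of degree $b_\ell d$, congruent to $b_\ell z_v$ modulo $\ell^n$ for $v\in\Sigma_0$. After multiplying both by the prime-to-$\ell$ part of $N$, the congruence holds modulo $N$. The $b_\ell$ generate the unit ideal, so $\sum a_\ell b_\ell=1$ for some integers $a_\ell$, almost all zero. Then $z:=\sum a_\ell z^{(\ell)}$ satisfies (\ref{conj}).

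If $X$ is a smooth complete intersection of dimension at least 3 in projective space, then $H^2(X,\mathcal O_X)=0$ and $\br k\to\br X$ is surjective. So every family of local zero-cycles of degree one is orthogonal to $\br X$. The surfaces $S$ are geometrically simply connected by the Lefschetz theorem, and the last assertion follows. \qed

\end{document}
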